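\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{{\mathrm d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dR}{{\mathrm{dR}}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Fvol}{{\mathfrak{Vol}}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\tA}{\widetilde{\mathcal A}}

\title{On the local systolic inequality for odd-symplectic forms:\\ a proof by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
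\maketitle

\begin{abstract}
The purpose of this note is to give a short and self-contained proof of the local systolic-diastolic inequality for odd-symplectic forms.

Benedetti and Kang conjectured this inequality near every Zoll form and proved it in the $C^2$-topology when the associated $S^1$-bundle is flat. Sanjay treated the non-flat case, in the same topology, by a different method. We obtain both cases from one argument, which works in the $C^1$-topology. It uses an explicit change of coordinates, given by the first Fourier coefficient of the characteristics, and an elementary gradient estimate.
\end{abstract}

\tableofcontents

\section{Introduction}

In this note we reprove and strengthen the local systolic-diastolic inequality of Benedetti and Kang \cite{BK19}. Let $\Sigma$ be a closed connected oriented manifold of dimension $2n+1\geq3$, and let $S^1=\R/\Z$. A closed two-form $\Omega$ on $\Sigma$ is \textbf{odd-symplectic} if $\ker\Omega$ is a line field. This line field is oriented by $\Omega^n$ and the orientation of $\Sigma$. Embedded loops tangent to it are called \textbf{closed characteristics}, and $\Omega$ is \textbf{Zoll} if its oriented leaves are the fibres of an oriented $S^1$-bundle. For forms close and cohomologous to a Zoll form, the inequality bounds the volume from both sides in terms of the actions of closed characteristics. We first describe how it has been proved so far.

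\subsection{Two known proofs}

\subsubsection*{Flat bundles}
When the bundle of the Zoll form has zero real Euler class, the inequality in the $C^2$-topology is \cite[Theorem 1.20]{BK19}. That proof trivialises the bundle on a finite cover, finds a small primitive by elliptic estimates, and applies a stability theorem of Gray--Moser type to obtain a Hamiltonian system. Generating functions \cite{LM95} then replace the Hamiltonian by a quasi-autonomous one, and an argument from \cite{Sch00} shows that the actions are unchanged. Ginzburg's finite-dimensional reduction \cite{Gin87} enters in the equality case.

\subsubsection*{Non-flat bundles}
For contact forms, the systolic inequality was proved in dimension three in \cite{ABHS18,BK21} and in all dimensions by Abbondandolo and Benedetti \cite{AB23}. With Edtmair, they later showed that $C^2$-closeness of the contact forms suffices \cite{ABE}. Sanjay \cite{San25} extended the method of \cite{AB23} to all odd-symplectic forms $C^2$-close to a Zoll form with non-zero real Euler class. The proofs in arbitrary dimension rest on Bottkol's normal form for vector fields \cite{Bot80}, which is obtained by solving a non-linear equation in a function space. This is followed by a volume formula in \cite{AB23,San25} and by a Moser argument in \cite{ABE}.

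\subsection{The inequality in the \texorpdfstring{$C^1$}{C1}-topology}

We use the definitions of \cite{BK19}, but none of its results. Fix a Zoll form $\Omega_*$ with class $C\in H^2_\dR(\Sigma)$ and bundle $\pp_*:\Sigma\to M_*$. The base of an oriented $S^1$-bundle is always oriented using $\Sigma$ and the fibres. Then $\Omega_*=\pp_*^*\omega_*$ for a symplectic form $\omega_*$ with $\omega_*^n>0$.

A \textbf{weakly Zoll pair} $(\pp,c)$ consists of an oriented $S^1$-bundle $\pp:\Sigma\to M$ and a class $c\in H^2_\dR(M)$. Let $\mathfrak Z^0_C(\Sigma)$ be the set of pairs such that $\pp^*c=C$ and $\pp$ is joined to $\pp_*$ by a path of bundles.\footnote{We take paths $\{\pp_r\}$ to be smooth, so that their fibres form an oriented $S^1$-bundle with total space $\Sigma\times[0,1]$. Continuous paths can be smoothed, since $C^1$-close bundles differ by a diffeomorphism $C^1$-close to the identity \cite{Wei74}.} Fix a \textbf{reference pair} $(\pp_0,c_0)\in\mathfrak Z^0_C(\Sigma)$ with base $M_0$ and a closed form $\omega_0$ in the class $c_0$. Let $e_0$ be minus the real Euler class of $\pp_0$. Every closed form in the class $C$ can be written as
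\[
\Omega_\alpha:=\Omega_0+\di\alpha,\qquad \Omega_0:=\pp_0^*\omega_0 .
\]

\begin{dfn}
The \textbf{volume} of a one-form $\alpha$ and the \textbf{Zoll polynomial} are
\[
\Vol(\alpha):=\int_0^1\Big(\int_\Sigma\alpha\wedge\Omega_{r\alpha}^n\Big)\di r,\qquad
P(A):=\int_0^A\big\langle(c_0+se_0)^n,[M_0]\big\rangle\,\di s .
\]
Let $\{\gamma_r\}_{r\in[0,1]}$ be a path of loops starting at an oriented $\pp_0$-fibre, and put $\Gamma(r,t):=\gamma_r(t)$. The \textbf{action} of this path is
\begin{equation}\label{e:action}
\tA_\alpha(\{\gamma_r\}):=\int_{\gamma_0}\alpha+\int_{[0,1]\times S^1}\Gamma^*\Omega_\alpha=\int_{\gamma_1}\alpha+\int_{[0,1]\times S^1}\Gamma^*\Omega_0 .
\end{equation}
The form $\alpha$ is \textbf{normalised} if $C^n=0$ or $\Vol(\alpha)=0$. For $\Omega=\Omega_\alpha$ with $\alpha$ normalised, one sets $\Fvol(\Omega):=\Vol(\alpha)$ and $\tA_\Omega:=\tA_\alpha$.
\end{dfn}

The role of $P$ is explained by the following result, which we also reprove.

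\begin{thm}[{\cite[Theorem 1.14]{BK19}}]\label{t:zoll}
Let $(\pp,c)\in\mathfrak Z^0_C(\Sigma)$ and let $\omega$ represent $c$. Let $\{\pp_r\}$ be a path of bundles from $\pp_0$ to $\pp$, and let $\{\delta_r\}$ be a path of oriented $\pp_r$-fibres. The numbers $\Fvol(\pp,c):=\Fvol(\pp^*\omega)$ and $\A(\pp,c):=\tA_{\pp^*\omega}(\{\delta_r\})$ do not depend on these choices, and
\[
\Fvol(\pp,c)=P\big(\A(\pp,c)\big).
\]
Moreover, $\frac{\di P}{\di A}(A_*)>0$ for $A_*:=\A(\pp_*,[\omega_*])$.
\end{thm}

Fix a finite cover $\{B_i\}$ of $M_*$ by open balls whose pairwise intersections are empty or contractible. By a ball we mean the interior of a smoothly embedded closed ball; if $e_0=0$, any open set homeomorphic to a ball is allowed. A loop $\gamma$ is \textbf{short} if, inside some $\Sigma_i:=\pp_*^{-1}(B_i)$, there is a path of loops $\{\gamma_r\}$ from an oriented $\pp_*$-fibre $\gamma_0$ to $\gamma_1=\gamma$. Its action is
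\[
\A_\Omega(\gamma):=\tA_\Omega\big(\{\delta_r\}\#\{\gamma_r\}\big),
\]
where $\#$ is concatenation and $\{\delta_r\}$ is as in Theorem \ref{t:zoll}, with $\pp=\pp_*$ and $\delta_1=\gamma_0$. We check in Section \ref{ss:weak} that $\Fvol$, $\tA_\Omega$ and $\A_\Omega$ are well defined. Let $\A_{\min}(\Omega)$ and $\A_{\max}(\Omega)$ be the infimum and the supremum of $\A_\Omega$ over the short closed characteristics of $\Omega$.

\begin{thm}[Local systolic-diastolic inequality]\label{t:main}
Every Zoll form $\Omega_*$ has a $C^1$-neighbourhood $\mathcal U$ in the space of odd-symplectic forms of class $[\Omega_*]$ such that
\[
P\big(\A_{\min}(\Omega)\big)\leq\Fvol(\Omega)\leq P\big(\A_{\max}(\Omega)\big),\qquad\forall\,\Omega\in\mathcal U .
\]
If $\Omega\in\mathcal U$ is Zoll, both inequalities are equalities. Otherwise, both are strict.
\end{thm}

\begin{rmk}
This is \cite[Conjecture 1]{BK19} in the strongest form proposed there. A $C^1$-neighbourhood is also a $C^2$-neighbourhood, so the theorem contains \cite[Theorem 1.20 and Corollary 1.21]{BK19} and the inequality of \cite{San25}. To our knowledge, the $C^1$-statement is new outside the contact setting of \cite{ABE}. The examples in \cite[Proposition 3]{ABE} show that $C^1$ cannot be replaced by $C^0$ in general.
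\end{rmk}

\subsubsection*{The idea of the proof}
Suppose that $\pp_0=\pp_*$, and let $V$ generate the rotation of the fibres. Write $\Omega=\Omega_\alpha$ and let $S$ be the function obtained by integrating $\alpha$ over the fibres. A short computation shows that $\Vol(\alpha)-P(\min S)$ is the integral of $S-\min S$ against a volume form, up to an error which is quadratic in $\iota_V\Omega$. After an explicit change of coordinates, $|\iota_V\Omega|$ is pointwise comparable to $|\di S|$. Thus the critical fibres of $S$ are closed characteristics. Moreover, the error is absorbed by the main term, because $|\di S|^2$ is at most a small multiple of $S-\min S$. Since only a pointwise comparison is needed, there is no normal form equation to solve, and the Euler class plays no role.

Several ingredients have a history. Detecting closed orbits through a function such as $S$ is classical \cite{Bot80,Gin87}. Its use for the systolic inequality in all dimensions, together with a splitting like that of Lemma \ref{l:split}, comes from \cite{AB23}. The idea that a second-order error along the critical set of $S$ is harmless appears in \cite[Theorem 3]{ABE}. Our change of coordinates adapts the averaging that conjugates nearby actions of a compact group \cite{Pal61,GK73,Wei74}. The point here is to apply it to a flow which is not periodic, and to estimate the defect relative to the amount by which each orbit fails to close. Lemma \ref{l:grad} is a variant of Glaeser's inequality \cite{Gla63}, proved by Ekeland's penalisation \cite{Eke74}.

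\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{s:vol} contains two lemmas on the volume and the action. From them we deduce Theorem \ref{t:zoll} and reduce Theorem \ref{t:main} to the case $\pp_0=\pp_*$.
\item In Section \ref{s:av}, we construct the change of coordinates.
\item In Section \ref{s:main}, we prove the gradient estimate and Theorem \ref{t:main}.
\end{itemize}

\subsection*{Notations}
Multiplying a positive vertical vector field by its period shows that the fibres of an oriented $S^1$-bundle are the orbits of a free $S^1$-action. We fix such an action $\Phi_t$ for $\pp_0$, with generator $V$. We also fix a connection form $\eta$, so that $\eta(V)=1$ and $\di\eta=\pp_0^*\kappa$ with $[\kappa]=e_0$. The average of a form $\sigma$ is $\overline\sigma:=\int_0^1\Phi_t^*\sigma\,\di t$. The derivative of a vector-valued function $F$ along a vector field $X$ is written $\partial_XF$.

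The number $\epsilon$ measures the size of a perturbation and is always assumed small enough. We write $O(g)$ for a quantity whose norm is at most $Kg$ \emph{at every point}, where the constant $K$ depends on the fixed data but not on the perturbation.

\section{The volume and the action}\label{s:vol}

\subsection{Both functionals are invariant under isotopies}
By Stokes' Theorem, the derivative of $\alpha\mapsto\int_\Sigma\alpha\wedge\Omega_{r\alpha}^n$ in the direction $\beta$ is
\[
\int_\Sigma\beta\wedge\big(\Omega_{r\alpha}^n+nr\,\di\alpha\wedge\Omega_{r\alpha}^{n-1}\big)=\frac{\di}{\di r}\int_\Sigma r\beta\wedge\Omega_{r\alpha}^n .
\]
Integrating in $r$ gives
\begin{equation}\label{e:dvol}
\di_\alpha\Vol\cdot\beta=\int_\Sigma\beta\wedge\Omega_\alpha^n .
\end{equation}

\begin{lem}\label{l:iso}
Let $\{\Psi_r\}$ be an isotopy of $\Sigma$ with $\Psi_0=\id$. For every one-form $\alpha$ there is a one-form $\alpha'$ such that $\Omega_{\alpha'}=\Psi_1^*\Omega_\alpha$, $\Vol(\alpha')=\Vol(\alpha)$, and
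\[
\tA_{\alpha'}(\{\gamma_r\})=\tA_\alpha\big(\{\Psi_r\gamma_0\}\#\{\Psi_1\gamma_r\}\big)=\tA_\alpha(\{\Psi_r\gamma_r\})
\]
for all paths $\{\gamma_r\}$ starting at an oriented $\pp_0$-fibre.
\end{lem}
\begin{proof}
Let $Z_r$ generate the isotopy. Put $\Omega:=\Omega_\alpha$, $\alpha_s:=\alpha+\int_0^s\Psi_r^*(\iota_{Z_r}\Omega)\,\di r$ and $\alpha':=\alpha_1$. Cartan's formula gives $\Omega_{\alpha_s}=\Psi_s^*\Omega$. By \eqref{e:dvol}, the derivative of $\Vol(\alpha_s)$ is $\int_\Sigma\Psi_s^*(\iota_{Z_s}\Omega\wedge\Omega^n)$, which vanishes since $\Omega^{n+1}=0$.

By construction, $\int_{\gamma_0}\alpha'=\tA_\alpha(\{\Psi_r\gamma_0\})$. Adding $\int\Gamma^*\Psi_1^*\Omega$ to both sides yields the first identity for the action. The second holds because $\Omega$ is closed and the two paths are homotopic with fixed ends.
\end{proof}

\subsection{Splitting a one-form along the fibres}

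\begin{lem}\label{l:split}
Given a one-form $\alpha$, set
\[
S:=\overline\alpha(V),\qquad \xi:=\iota_V\Omega_\alpha,\qquad\lambda:=\int_0^1t\,\Phi_t^*\xi\,\di t ,
\]
so that $S(z)$ is the integral of $\alpha$ over the $\pp_0$-fibre through $z$. The following statements hold.
\begin{enumerate}[(i)]
\item We have $\di S=-\overline\xi$, $\lambda(V)=0$ and $\di\lambda=\Omega_\alpha-\overline{\Omega_\alpha}$.
\item There are a one-form $\zeta$ on $M_0$ and a function $F$ on $\Sigma$ with $\alpha=S\eta+\lambda+\pp_0^*\zeta+\di F$.
\item For every $a\in\R$, we have $\Vol(a\eta+\pp_0^*\zeta+\di F)=P(a)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\iota_V\Omega_0=0$, we have $\frac{\di}{\di t}\Phi_t^*\alpha=\Phi_t^*\xi+\di(\alpha(V)\circ\Phi_t)$. Integrating over $[0,1]$ against $\di t$ and against $t\,\di t$, we get
\[
0=\overline\xi+\di S,\qquad\alpha-\overline\alpha=\lambda+\di F
\]
for some $F$. Together with $\xi(V)=0$, this gives (i). The form $\overline\alpha-S\eta$ is invariant and vanishes on $V$, so it equals some $\pp_0^*\zeta$. This gives (ii). The volume in (iii) is
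\[
\int_0^1\Big(\int_\Sigma(a\eta+\pp_0^*\zeta+\di F)\wedge\pp_0^*(\omega_0+ra\kappa+r\di\zeta)^n\Big)\di r=\int_0^1a\big\langle(c_0+rae_0)^n,[M_0]\big\rangle\,\di r=P(a),
\]
where $\pp_0^*\zeta$ drops out for degree reasons and $\di F$ by Stokes' Theorem.
\end{proof}

\subsection{Weakly Zoll pairs and the reference bundle}\label{ss:weak}
Every path $\{\pp_r\}$ is induced by an isotopy. Indeed, choose an $S^1$-action on $\Sigma\times[0,1]$ whose orbits are the fibres, and average the coordinate vector field of $[0,1]$ under it. The flow of the averaged field gives an isotopy $\{\Psi_r\}$, with $\Psi_0=\id$, taking oriented $\pp_0$-fibres to oriented $\pp_r$-fibres.

\subsubsection*{Proof of Theorem \ref{t:zoll}}
Write $\pp^*\omega=\Omega_\alpha$ and apply Lemma \ref{l:iso} to this isotopy. Then $\iota_V\Omega_{\alpha'}=0$, so Lemma \ref{l:split} gives $\alpha'=A\eta+\pp_0^*\zeta+\di F$ with $A$ constant. As each $\Psi_r^{-1}\delta_r$ is a $\pp_0$-fibre, we obtain
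\[
\tA_\alpha(\{\delta_r\})=\tA_{\alpha'}(\{\Psi_r^{-1}\delta_r\})=A,\qquad\Vol(\alpha)=\Vol(\alpha')=P(A).
\]
The map $\Psi_1$ covers an orientation-preserving diffeomorphism $\psi:M_0\to M$. It satisfies $\psi^*c=c_0+Ae_0$ and $\psi^*e=e_0$, where $e$ is minus the real Euler class of $\pp$. Therefore,
\begin{equation}\label{e:shift}
P(A+x)=\Vol(\alpha)+\int_0^x\big\langle(c+se)^n,[M]\big\rangle\,\di s,\qquad\forall\,x\in\R .
\end{equation}
For the pair $(\pp_*,[\omega_*])$ this gives $\frac{\di P}{\di A}(A)=\int_{M_*}\omega_*^n>0$. So $P$ is not constant, and distinct translates of $P$ are distinct polynomials. Since the right-hand side of \eqref{e:shift} does not involve $\{\pp_r\}$ or $\{\delta_r\}$, neither does $A$. Changing $\omega$ within its class amounts to adding to $\alpha$ a form pulled back by $\pp$. This affects neither the volume nor the action of $\{\delta_r\}$, by \eqref{e:dvol} and \eqref{e:action}.

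It remains to discuss the normalisation, for an arbitrary one-form $\alpha$. Let $\tau$ be a closed one-form. By Lemma \ref{l:split}, it has a constant integral $s$ over the $\pp_0$-fibres, and $se_0=0$. Adding $\tau$ to $\alpha$ increases all actions by $s$ and the volume by
\[
\big\langle[\tau]\cup C^n,[\Sigma]\big\rangle=s\,\big\langle c_0^n,[M_0]\big\rangle .
\]
By Poincar\'e duality, we can therefore always normalise $\alpha$. If $s\neq0$, then $e_0=0$, and so $\langle c_0^n,[M_0]\rangle\neq0$ because $P$ is not constant. In that case $C^n\neq0$, and $\alpha$, $\alpha+\tau$ are not both normalised. Hence all normalised primitives give the same volume and action.\qed

\begin{rmk}\label{r:reduce}
Write $\Omega=\Omega_\alpha$ and $\Omega_*=\Omega_{\alpha_*}$ with normalised primitives. By \eqref{e:action}, a short loop $\gamma$ has action
\[
\A_\Omega(\gamma)=A_*+\int_\gamma(\alpha-\alpha_*)+\int_{\widehat q}\omega_*,
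\]
where $\widehat q$ is the disc in $B_i$ traced by $\{\pp_*\circ\gamma_r\}$. This depends only on $\gamma$, since the sets $B_i$ and their non-empty pairwise intersections are contractible.

Now apply Lemma \ref{l:iso} to an isotopy inducing a path from $\pp_0$ to $\pp_*$. It shows that pulling back $\Omega_*$, $\Omega$ and the sets $\Sigma_i$ by $\Psi_1$ preserves the volume and the actions of short closed characteristics. The form $\Psi_1^*\Omega_*$ is Zoll with bundle $\pp_0$, and $\Psi_1$ does not depend on $\Omega$. Thus it suffices to prove Theorem \ref{t:main} when $\pp_0=\pp_*$.
\end{rmk}

\section{Vector fields close to a free \texorpdfstring{$S^1$}{circle}-action}\label{s:av}

We embed $\Sigma$ in some $\C^N\setminus\{0\}$ in such a way that
\[
\Phi_t(z)=e^{tJ}z,\qquad V(z)=Jz,\qquad J:=2\pi i .
\]
For example, take as components the functions $\chi_kx_je^{2\pi it_k}$. Here the $t_k$ are the angular coordinates of finitely many equivariant local trivialisations, $\{\chi_k\}$ is a subordinate partition of unity on $M_0$, $x_0=1$, and $(x_1,\dots,x_m)$ embeds $M_0$ in $\R^m$.

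We use the real Euclidean product $\langle\cdot,\cdot\rangle$, for which $J$ is skew-symmetric, and the induced metric on $\Sigma$. The Riemannian and Euclidean distances on $\Sigma$ are comparable. The nearest-point projection $\Pi$ onto $\Sigma$ is smooth near $\Sigma$ and commutes with $e^{tJ}$. Set $I:=[\frac78,\frac98]$.

\begin{prp}\label{p:av}
Let $X$ be a vector field on $\Sigma$ with flow $\varphi_t$ and $\|X-V\|_{C^1}=O(\epsilon)$. There are a diffeomorphism $u$ of $\Sigma$ with $\|u-\id\|_{C^1}=O(\epsilon)$, a smooth function $T>0$, and a function $f\geq0$ whose maximum and Lipschitz constant are $O(\epsilon)$, such that, writing
\[
u_*(TX)=V+W,
\]
the following properties hold.
\begin{enumerate}[(i)]
\item We have $|W|=f+O(\epsilon f)$ and $\langle W,V\rangle=O(\epsilon f)$.
\item For all $t\in[0,1]$, we have $f\circ\Phi_t=f+O(\epsilon f)$ and $\Phi_t^*W=W+O(\epsilon f)$.
\item If $\varphi_t(z)=z$ for some $t\in I$, then $f(u(z))=0$.
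\end{enumerate}
\end{prp}

\begin{proof}
By Gr\"onwall's inequality, the maps $\varphi_t(z)$ and $e^{tJ}z$ differ by $O(\epsilon)$ in $C^1([0,2]\times\Sigma)$. We proceed in three steps.
\medskip

\noindent\underline{Step 1}. \textit{The displacement after one turn.}
\smallskip

The function $\langle e^{tJ}z,Jz\rangle=2\pi|z|^2\sin(2\pi t)$ vanishes at $t=1$ and has positive $t$-derivative on $I$. Hence $t\mapsto\langle\varphi_t(z),Jz\rangle$ has exactly one zero $T(z)$ in $I$. By the implicit function theorem, $T$ is smooth and $\|T-1\|_{C^1}=O(\epsilon)$. The map
\[
D:\Sigma\to\C^N,\qquad D(z):=\varphi_{T(z)}(z)-z
\]
satisfies $\|D\|_{C^1}=O(\epsilon)$ and $\langle D,Jz\rangle=0$. Since $X-V$ is $O(\epsilon)$-Lipschitz,
\[
\partial_XD=(1+\partial_XT)\,X(z+D)-X(z)=JD+(\partial_XT)\,X(z+D)+O(\epsilon|D|).
\]
Differentiating $\langle D,Jz\rangle=0$ along $X$ and using the skew-symmetry of $J$, we find
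\[
0=\langle\partial_XD,Jz\rangle+\langle D,JX\rangle=\langle JD,V-X\rangle+(\partial_XT)\big(|Jz|^2+O(\epsilon)\big)+O(\epsilon|D|).
\]
The first term on the right is also $O(\epsilon|D|)$. Therefore,
\begin{equation}\label{e:XD}
\partial_XT=O(\epsilon|D|),\qquad\partial_XD=JD+O(\epsilon|D|).
\end{equation}

\noindent\underline{Step 2}. \textit{The diffeomorphism.}
\smallskip

We take the first Fourier coefficient of one turn of the orbit and project it to $\Sigma$:
\[
h(z):=\int_0^1e^{-tJ}\varphi_{tT(z)}(z)\,\di t,\qquad u:=\Pi\circ h .
\]
Both maps differ from $z\mapsto z$ by $O(\epsilon)$ in $C^1$, so $u$ is a diffeomorphism. The derivative of $z\mapsto\varphi_{tT(z)}(z)$ along $X$ is $(1+t\,\partial_XT)X(\varphi_{tT}(z))$. By \eqref{e:XD} and an integration by parts,
\[
T\,\partial_Xh=\int_0^1e^{-tJ}\frac{\di}{\di t}\big(\varphi_{tT}(z)\big)\,\di t+O(\epsilon|D|)=Jh+D+O(\epsilon|D|).
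\]
We apply $\di_h\Pi$ to this identity. Equivariance gives $\di_h\Pi(Jh)=V(u)$. Since $z$ and $z+D$ both lie in $\Sigma$, we also have $D=\int_0^1\di_{z+sD}\Pi(D)\,\di s=\di_h\Pi(D)+O(\epsilon|D|)$. Thus $\di u(TX)=V(u)+D+O(\epsilon|D|)$. In other words,
\begin{equation}\label{e:WE}
W=E+O(\epsilon f),\qquad\text{where}\quad E:=D\circ u^{-1},\quad f:=|E| .
\end{equation}

\noindent\underline{Step 3}. \textit{The three properties.}
\smallskip

The bounds on $f$ follow from $\|E\|_{C^1}=O(\epsilon)$. Item (i) follows from \eqref{e:WE} and
\[
\langle E,V\rangle(u(z))=\langle D(z),J(u(z)-z)\rangle=O(\epsilon|D(z)|).
\]
By \eqref{e:XD}, we have $\partial_{V+W}E=(T\,\partial_XD)\circ u^{-1}=JE+O(\epsilon f)$. As $\partial_WE=O(\epsilon f)$, this gives $\partial_VE=JE+O(\epsilon f)$. So the curve $w(t):=e^{-tJ}E(\Phi_t(z))$ satisfies $\dot w=O(\epsilon|w|)$, and Gr\"onwall's inequality yields
\[
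e^{-tJ}E\circ\Phi_t=E+O(\epsilon f),\qquad\forall\,t\in[0,1].
\]
Since $\Phi_t^*W=e^{-tJ}W\circ\Phi_t$, item (ii) follows from this and \eqref{e:WE}. Finally, if $\varphi_t(z)=z$ with $t\in I$, then $t=T(z)$ by uniqueness, and $D(z)=0$. This is (iii).
\end{proof}

\section{The local systolic-diastolic inequality}\label{s:main}

\subsection{A gradient estimate}

\begin{lem}\label{l:grad}
Let $S:\Sigma\to\R$ be smooth and let $f:\Sigma\to[0,\infty)$ be $L$-Lipschitz. If $|\di S|\geq bf$ for a constant $b>0$, then
\[
bf^2\leq4L\,(S-\min S),\qquad bf^2\leq4L\,(\max S-S).
\]
\end{lem}
\begin{proof}
Fix $z\in\Sigma$, put $k:=bf(z)/2$, and let $y$ minimise $S+k\,\dist(\cdot,z)$. The triangle inequality gives $S\geq S(y)-k\,\dist(\cdot,y)$, so $|\di_yS|\leq k$. Hence $f(y)\leq f(z)/2$, which forces $L\,\dist(y,z)\geq f(z)/2$. Comparing the values of the minimised function at $z$ and $y$, we get
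\[
L\big(S(z)-\min S\big)\geq L\big(S(z)-S(y)\big)\geq kL\,\dist(y,z)\geq\tfrac14bf(z)^2 .
\]
For the second inequality, replace $S$ by $-S$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
By Remark \ref{r:reduce}, we may assume $\pp_0=\pp_*$. Then $\Omega_*$ is $\Phi_t$-invariant, $\ker\Omega_*=\R V$, and $\eta\wedge\Omega_*^n$ is a positive volume form. Let $\Omega=\Omega_\alpha$ with $\alpha$ normalised and $\epsilon:=\|\Omega-\Omega_*\|_{C^1}$ small. No bound on $\alpha$ is needed.

The vector field $X$ defined by $\iota_X\Omega=0$ and $\eta(X)=1$ satisfies $\|X-V\|_{C^1}=O(\epsilon)$. Let $u$, $W$ and $f$ be given by Proposition \ref{p:av}. The inverses $\Psi_r$ of the maps $z\mapsto\Pi((1-r)z+ru(z))$ form an isotopy from $\id$ to $u^{-1}$, which stays $O(\epsilon)$-close to $\id$ in $C^1$. Let $\alpha'$ be given by Lemma \ref{l:iso}. Then
\[
\Vol(\alpha')=\Fvol(\Omega),\qquad\Omega':=\Omega_{\alpha'}=(u^{-1})^*\Omega=\Omega_*+O(\epsilon),\qquad\ker\Omega'=\R(V+W).
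\]
Let $S,\xi,\lambda,\zeta,F$ be associated with $\alpha'$ by Lemma \ref{l:split}.
\medskip

\noindent\underline{Step 1}. \textit{The forms $\xi$, $\lambda$, $\di S$ are $O(f)$, and $|\di S|\geq bf$ with $b>0$ independent of $\Omega$.}
\smallskip

We have $\xi=-\iota_W\Omega'=-\iota_W\Omega_*+O(\epsilon f)$. Since $\Omega_*$ is invariant, Proposition \ref{p:av}.(ii) gives $\Phi_t^*\xi=-\iota_W\Omega_*+O(\epsilon f)$ for all $t\in[0,1]$. Hence $\xi$ and $\lambda$ are $O(f)$, and
\[
\di S=-\overline\xi=\iota_W\Omega_*+O(\epsilon f).
\]
By Proposition \ref{p:av}.(i), the component of $W$ orthogonal to $\ker\Omega_*$ has norm $f+O(\epsilon f)$. Both bounds on $\di S$ follow.
\medskip

\noindent\underline{Step 2}. \textit{The short closed characteristics of $\Omega$ are the loops $u^{-1}\gamma_0$, where $\gamma_0$ is an oriented fibre in $\{f=0\}=\{\di S=0\}$. Their minimal $X$-period is $1+O(\epsilon)$ and their action is $S(\gamma_0)$. In particular,}
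\[
\A_{\min}(\Omega)=\min S,\qquad\A_{\max}(\Omega)=\max S .
\]

The two zero sets agree by Step 1. They are a union of fibres, on which $W=0$. If $\gamma_0$ is such a fibre, then $u^{-1}\gamma_0$ is a closed characteristic of $\Omega$. Once $\epsilon$ is small compared with a Lebesgue number of $\{B_i\}$, the path $\{\Psi_r\gamma_0\}$ lies in one $\Sigma_i$. So $u^{-1}\gamma_0$ is short, and by Lemma \ref{l:iso} its action is $\tA_\alpha(\{\Psi_r\gamma_0\})=\int_{\gamma_0}\alpha'=S(\gamma_0)$.

For the converse, fix on each $\Sigma_i$ a bounded closed one-form $\theta_i$ with $\theta_i(V)=1$. If $e_0=0$, take a flat connection. Otherwise, take the angular form of an equivariant trivialisation near the closure of $B_i$. Let $\gamma$ be a closed characteristic which is homotopic to an oriented fibre inside $\Sigma_i$. It is an orbit of $\pm X$, of minimal period $\ell$, and
\[
1=\int_\gamma\theta_i=\pm\ell\,\big(1+O(\epsilon)\big).
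\]
So the sign is positive and $\ell=1+O(\epsilon)\in I$. By Proposition \ref{p:av}.(iii), $f$ vanishes along $u\gamma$. Hence $W$ vanishes there too, and $u\gamma$ is an oriented fibre.
\medskip

\noindent\underline{Step 3}. \textit{For $a=\min S$ and for $a=\max S$, we have}
\begin{equation}\label{e:key}
\Fvol(\Omega)-P(a)=\big(1+O(\epsilon)\big)\int_\Sigma(S-a)\,\eta\wedge\Omega_*^n .
\end{equation}

Put $\beta:=(S-a)\eta+\lambda$. By Lemma \ref{l:split}, the form $\alpha'-\beta=a\eta+\pp_0^*\zeta+\di F$ has volume $P(a)$. Its differential is a pull-back from $M_0$, so $\iota_V\di\beta=\xi$. Integrating \eqref{e:dvol} along the segment from $\alpha'-\beta$ to $\alpha'$, we get
\begin{equation}\label{e:segment}
\Fvol(\Omega)-P(a)=\int_0^1\Big(\int_\Sigma\beta\wedge\Theta_r^n\Big)\di r,\qquad\Theta_r:=\Omega'-(1-r)\di\beta,\qquad\iota_V\Theta_r=r\xi .
\end{equation}
By Step 1, $\di S=O(\epsilon)$, and hence $S-a=O(\epsilon)$. Also $\di\lambda=\Omega'-\overline{\Omega'}=O(\epsilon)$. Thus $\Theta_r=\Omega_*+O(\epsilon)$.

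Every top-degree form $\mu$ satisfies $\mu=\eta\wedge\iota_V\mu$. Since $\lambda(V)=0$, this gives
\[
\beta\wedge\Theta_r^n=(S-a)\,\eta\wedge\Theta_r^n-nr\,\eta\wedge\lambda\wedge\xi\wedge\Theta_r^{n-1}.
\]
The last term is $O(f^2)$ by Step 1. As $f$ is $O(\epsilon)$-Lipschitz, Lemma \ref{l:grad} gives $f^2=O(\epsilon|S-a|)$. Therefore,
\[
\beta\wedge\Theta_r^n=\big(1+O(\epsilon)\big)(S-a)\,\eta\wedge\Omega_*^n
\]
pointwise. Since $S-a$ does not change sign, \eqref{e:key} follows from \eqref{e:segment}.
\medskip

Steps 2 and 3 prove the two inequalities. They also show that both are equalities if $S$ is constant, and that both are strict otherwise.
\medskip

\noindent\underline{Step 4}. \textit{The function $S$ is constant if and only if $\Omega$ is Zoll.}
\smallskip

If $S$ is constant, then $W=0$, and $\Omega$ is Zoll with bundle $\pp_0\circ u$. Conversely, let $\Omega$ be Zoll. The orbits of $X$ are the fibres of a bundle, so their minimal period $\ell$ is a continuous function on $\Sigma$. The set $\{f\circ u=0\}$ is closed, and it is non-empty because $S$ has a critical point. On this set, $\ell$ takes values in the interior of $I$ by Step 2. Hence $\ell\in I$ nearby, and the set is open by Proposition \ref{p:av}.(iii). Since $\Sigma$ is connected, $f$ vanishes identically and $S$ is constant.\qed

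\end{document}
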